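\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\E{{\mathcal{E}}}
\def\QI{{\mathcal{Q}}}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Coxeter multiarrangements and quasi-invariants in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
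For every Weyl group and every prime $p$ not dividing its order, we classify the
constant multiplicities on the Coxeter arrangement which are free in characteristic $p$,
and we compute their exponents. In particular we find exactly when Terao's freeness theorem
and the shift isomorphism survive reduction modulo $p$.
As an application we solve, for all $p>n$, the problem of Ren and Xu on the
quasi-invariants of the symmetric group $\mathfrak{S}_n$: we determine when their Hilbert series
is the same as in characteristic zero. We also determine when they form a
Cohen--Macaulay or a Gorenstein ring.
\end{abstract}
\setcounter{section}{-1}

\section{Introduction}
Let $W$ be an irreducible Weyl group of rank $\ell\ge2$, with Coxeter number $h$ and
exponents $1=e_1\le\cdots\le e_\ell=h-1$. Fix a prime $p$ which does not divide $|W|$, and put
$\K:=\mathbb{F}_p$. (Our theorems are unaffected by extending $\K$.)
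Let $V$ be the reflection representation of $W$ over $\K$ and $S:=\mathrm{Sym}(V^*)$, so that
$\Der_\K(S)=S\otimes V$. The reflecting hyperplanes form the \textit{Coxeter arrangement} $\A$.
For $H\in\A$, let $\alpha_H\in V^*$ be its positive root, $s_H$ its reflection, and $S_H$ the
localization of $S$ at the prime $(\alpha_H)$. Put $Q:=\prod_{H\in\A}\alpha_H$.
For a \textit{multiplicity} $m:\A\to\Z$ we study the module
$$
D(m):=\left\{\theta\in S[Q^{-1}]\otimes V\ \middle|\
\begin{array}{l}
\theta(\alpha_H)\in\alpha_H^{m(H)}S_H\ \mbox{and}\ \theta(\beta)\in S_H\\
\mbox{for all }H\in\A\mbox{ and all }\beta\perp\alpha_H
\end{array}\right\}.
$$
If $m\ge0$, this is Ziegler's logarithmic derivation module of the multiarrangement
$(\A,m)$ \cite{Z}. In general it is the generalized logarithmic module $D\Omega(\A,m)$ of Abe \cite{A}.
Vector fields are graded by the degrees of their coefficients. When $D(m)$ is free, the degrees
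of a homogeneous basis are its \textit{exponents}. An integer stands for a constant multiplicity.

In characteristic zero, Terao \cite{T1} proved that $D(m)$ is free for every integer $m\ge0$, with exponents
\begin{equation}
(kh,\ldots,kh)\ \mbox{ if }m=2k,\qquad (kh+e_1,\ldots,kh+e_\ell)\ \mbox{ if }m=2k+1.
\label{classical}
\end{equation}
By duality the same holds for $m<0$. We call (\ref{classical}) the \textit{classical exponents} of $m$.
This theorem underlies Yoshinaga's proof of the Edelman--Reiner conjecture \cite{Y2}.
It was refined in \cite{Y1}, \cite{AY} and \cite{A} to the shift isomorphism
$$
D(\mu)(-kh)\simeq D(2k+\mu)\qquad(\mu:\A\to\{+1,0,-1\}).
$$
For odd $m$ it also describes one isotypic component of the ring of \textit{quasi-invariants}
$$
\QI_k:=\{f\in S\mid f-s_Hf\in\alpha_H^{2k+1}S\ \mbox{for all }H\in\A\}\qquad(k\ge0)
$$
of Chalykh and Veselov \cite{CV}; see \cite{AEFY}. In characteristic zero $\QI_k$ is free over $S^W$ and
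Gorenstein. This was conjectured by Feigin and Veselov \cite{FV} and proved by Etingof and Ginzburg \cite{EG}.

The proofs of these results divide by integers which grow with $k$, and the results
can fail in characteristic $p$. Complete answers were known for the type $A_2$.
There the exponents are given by Han's theorem \cite{H}, \cite{M}, and the quasi-invariants were treated by Wang \cite{W}.
For $\mathfrak{S}_n$, Ren and Xu \cite{RX} found a condition on $(k,p)$ which forces the Hilbert series of
$\QI_k$ to change, and they conjectured that it is also necessary.
Our purpose is to give the answer in every rank. It is governed by the following notion.

\begin{define}
A \textit{forbidden interval} is an open interval
$$
I_{q,a}:=\bigl(\,q(ah+1),\ q(ah+h-1)\,\bigr),\qquad a\in\Z,\quad q=p^e,\ e\ge1.
$$
An integer $m$ is \textit{admissible} if no forbidden interval contains all the classical exponents of $m$.
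\end{define}

Let $\epsilon\in\{0,1\}$ be the parity of $m$. Comparing midpoints and lengths, we see that
$m$ is not admissible if and only if
\begin{equation}
|m-qb|<(1-2/h)(q-\epsilon)\quad\mbox{for some odd }b\mbox{ and some }q=p^e,\ e\ge1.
\label{ineq}
\end{equation}
Our main theorem is the following.

\begin{theorem}
Let $m\in\Z$.
\begin{itemize}
\item[(1)] $D(m)$ is free with the classical exponents if and only if $m$ is admissible.
\item[(2)] If $\ell=2$, then $D(m)$ is free with exponents $(mh\pm\Delta_h(m))/2$, where
$$
\Delta_h(m):=\max\bigl(\{0\}\cup\{(h-2)p^e-h|m-p^eb|\ :\ e\ge0,\ b\mbox{ odd}\}\bigr).
$$
\item[(3)] If $\ell\ge3$, then $D(m)$ is free if and only if $m=p^em'$ with $e\ge0$ and $m'$ admissible.
Its exponents are then $p^e$ times the classical exponents of $m'$.
\end{itemize}
\label{main}
\end{theorem}

Consequently the shift isomorphism survives for a Cantor-like set of integers $k$. When $p$ divides such a $k$, it holds
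for a wider range of $\mu$ than in \cite{A}.

\begin{cor}
For $k\in\Z$ the following are equivalent:
\begin{itemize}
\item[(1)] $2k$ is admissible.
\item[(2)] $k=\sum_ik_ip^i$ with integers $|k_i|<p/h$.
\item[(3)] $D(\mu)(-kh)\simeq D(2k+\mu)$ whenever $p^e$ divides $k$ $(e\ge0)$ and $|\mu(H)|\le p^e$ for all $H\in\A$.
\end{itemize}
In the situation of (3), $D(2k+\mu)(kh)$ and $D(2k-\mu)(kh)$ are dual to each other.
\label{shift}
\end{cor}

For the symmetric group the same condition controls the whole ring of quasi-invariants.

\begin{theorem}
Let $W=\mathfrak{S}_n$, $p>n\ge3$ and $k\ge0$.
\begin{itemize}
\item[(1)] The Hilbert series of $\QI_k$ differs from that in characteristic zero if and only if $2k+1$ is not
admissible, that is, if and only if
$$
\frac{(k+1)n}{an+n-1}\le p^e\le\frac{kn}{an+1}\qquad\mbox{for some integers }a\ge0,\ e\ge1.
$$
\item[(2)] If $n\ge4$, then the following are equivalent: $\QI_k$ is Cohen--Macaulay; $\QI_k$ is Gorenstein;
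$2k+1=p^em'$ with $e\ge0$ and $m'$ admissible.
\end{itemize}
\label{quasi}
\end{theorem}

The condition in \cite{RX} has the same upper bound, but its lower bound is
$\bigl(kn(n-2)+\binom n2\bigr)/\bigl(an(n-2)+\binom n2-1\bigr)$.
The two conditions agree for $n=3$. For $(n,k,p)=(4,7,11)$ only ours holds, so Theorem \ref{quasi}
both disproves and corrects the conjecture. It confirms the expectation that nothing changes for $p>kn$.

We proceed as follows. Section one contains the general tools, chiefly a Frobenius twist of the shift isomorphism.
In Section two we reduce the primitive derivation modulo $p$ to treat small multiplicities.
Theorem \ref{main} and Corollary \ref{shift} are proved in Section three.
In Section four we prove Theorem \ref{quasi} by means of a lemma on rational Cherednik algebras in characteristic $p$.

\section{Generalized logarithmic modules and the Frobenius map}
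In this section we allow values in any finite dimensional representation $\tau$ of $W$, as Berest and Chalykh \cite{BC} do in characteristic zero.
Let $\tau=\tau_H^+\oplus\tau_H^-$ be the decomposition into the $(\pm1)$-eigenspaces of $s_H$.

\begin{define}
$D(m,\tau)$ is the set of all $f\in S[Q^{-1}]\otimes\tau$ which lie in
$$
(S_H\otimes\tau_H^+)\oplus(\alpha_H^{m(H)}S_H\otimes\tau_H^-)\qquad\mbox{for all }H\in\A.
$$
\end{define}

Thus $D(m)=D(m,V)$. The module $D(m,\tau)$ is finitely generated and is the intersection of its localizations at
the primes of height one. Hence it is reflexive. Since $\tau$ is self-dual, its dual is $D(-m,\tau)$.
For constant $m$ the group $W$ acts on it diagonally.

For a graded reflexive module $M$ of rank $t$, define $\deg M$ by $(\wedge^tM)^{**}\simeq S(-\deg M)$.
We have $\deg D(m)=m|\A|=m\ell h/2$ for $m\in\Z$. We use Saito's criterion in the following form:
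a graded injection between reflexive modules of the same rank and degree is bijective.
Indeed, its determinant is a non-zero constant.

A subscript $\Q$ denotes the corresponding object over $\Q$. Put $R:=\Z_{(p)}$.
Every $\tau$ is the reduction of a representation over $R$, and taking invariants under a subgroup of $W$ commutes
with reduction. In particular $\A$ has the same intersection lattice as $\A_\Q$.
By Gauss's lemma, an element of $D(m,\tau)_\Q$ with coefficients in $S_R[Q^{-1}]$ reduces to an element of $D(m,\tau)$.
Therefore, in each degree $d$,
\begin{equation}
\dim_\K D(m,\tau)^W_d\ \ge\ \dim_\Q (D(m,\tau)_\Q)^W_d\qqu(m\in\Z).
\label{semi}
\end{equation}
For $q=p^e$ and a vector or matrix $f$ of rational functions, $f^{[q]}$ is obtained by raising each entry to the $q$-th power.
As $\K=\mathbb{F}_p$, this does not depend on the bases, and it commutes with $W$.

\begin{lemma}
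Let $m,k\in\Z$.
\begin{itemize}
\item[(1)] $D(pm,\tau)=S\otimes_{S^p}D(m,\tau)^{[p]}$. Hence $D(pm,\tau)$ is free if and only if $D(m,\tau)$ is, and the exponents
are multiplied by $p$.
\item[(2)] $D(2k,\tau)^W=D(2k+1,\tau)^W$.
\item[(3)] If $m$ is odd, then $D(m,\tau)=S\otimes_{S^W}D(m,\tau)^W$. Hence $D(m,\tau)$ is free over $S$ if and only if
$D(m,\tau)^W$ is free over $S^W$.
\end{itemize}
\label{basic}
\end{lemma}

\noindent
\textbf{Proof}. The ring $S$ is free over $S^p$ and over $S^W$. So both tensor products are reflexive, and the
equalities in (1) and (3) may be checked in codimension one. For (1) this is immediate.
For (2), note that the $\tau_H^-$-component of an invariant element is odd under $s_H$, so its order along $H$ is odd.

For (3), extend $\K$ to its algebraic closure. Outside codimension two, the stabilizer of a point $x$ is trivial or equal to some $\langle s_H\rangle$.
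Since $m$ is odd, it acts trivially on the fibre of $D(m,\tau)$ at $x$. Choose $g\in S$ with $g(x)=1$ which vanishes on the rest
of the orbit $Wx$. For $f\in D(m,\tau)$, the invariant element $\sum_ww(gf)$ equals $f$ or $2f$ in that fibre.
So the invariants generate the fibre. \owari
\medskip

The next lemma shows that the shift isomorphism is a consequence of equivariance alone.

\begin{lemma}
Let $\sigma$ be a graded representation of $W$ and $\Theta:S\otimes\sigma\to D(2j,\tau)$ an equivariant $S$-linear map.
Let $q=p^e$ with $e\ge0$, and let $|\mu(H)|\le q$ for all $H$. Then $\Theta^{[q]}$ maps $D(\mu,\sigma)$ into $D(2qj+\mu,\tau)$.
If $\Theta$ is bijective, then so is this map.
\label{transport}
\end{lemma}

\noindent
\textbf{Proof}. Fix $H$, and write $\alpha=\alpha_H$ and $\mu=\mu(H)$. With respect to the eigenspaces of $s_H$,
the off-diagonal blocks of $\Theta$ are odd under $s_H$. Hence
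$$
\Theta=\begin{pmatrix}1&0\\0&\alpha^{2j}\end{pmatrix}
\begin{pmatrix}A&\alpha B\\ \alpha C&E\end{pmatrix}
$$
with matrices $A,B,C,E$ over $S_H$. It follows that
$$
\Theta^{[q]}\begin{pmatrix}1&0\\0&\alpha^{\mu}\end{pmatrix}
=\begin{pmatrix}1&0\\0&\alpha^{2qj+\mu}\end{pmatrix}
\begin{pmatrix}A^{[q]}&\alpha^{q+\mu}B^{[q]}\\ \alpha^{q-\mu}C^{[q]}&E^{[q]}\end{pmatrix}.
$$
The last matrix has entries in $S_H$. If $\Theta$ is bijective, then its determinant is the $q$-th power of a unit of $S_H$,
and $\Theta^{[q]}$ is invertible over $S[Q^{-1}]$. \owari
\medskip

For a flat $X$ of codimension two, let $W_X$ be its pointwise stabilizer and $\A_X$ the set of hyperplanes containing it.
The module attached to $(W_X,m,\tau)$ over the polynomial ring in two variables is reflexive, hence free.
We denote its exponents by $d_{X,i}$. For $\tau=V$, part (1) below is the local-global formula of \cite{ATW}.

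\begin{lemma}
Let $m\ge0$, and let $D(m,\tau)$ be free with exponents $d_1\le d_2\le\cdots$. Put $t_H:=\dim\tau_H^-$.
\begin{itemize}
\item[(1)] $\sum_id_i^2-m^2\sum_{H\in\A}t_H=\sum_X\bigl(\sum_id_{X,i}^2-m^2\sum_{H\in\A_X}t_H\bigr)$.
\item[(2)] Assume that $D(m,\tau)_\Q$ is free too, and that all $d_{X,i}$ are the same over $\K$ and over $\Q$.
Then $D(m,\tau)$ and $D(m,\tau)_\Q$ have the same exponents.
\end{itemize}
\label{variance}
\end{lemma}

\noindent
\textbf{Proof}. (1) Consider the exact sequence
$$
0\to D(m,\tau)\to S\otimes\tau\to\bigoplus_H(S/\alpha_H^m)\otimes\tau_H^-\to C\to0.
$$
The module $C$ is supported on the flats $X$. Expanding its Hilbert series at $1$, we find that $\sum d_i=m\sum t_H$, and that
the left hand side of (1) is twice the multiplicity of $C$ in codimension two. This multiplicity is the sum of the lengths of $C$
at the generic points of the flats $X$. The same computation for $W_X$ evaluates these lengths.

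(2) Let $f_1,f_2,\ldots$ be a homogeneous basis over $\Q$, of degrees $c_1\le c_2\le\cdots$.
Scale $f_1\wedge\cdots\wedge f_j$ so that it has a non-zero reduction modulo $p$.
For all $H$ and $u$, the component of this reduction in $\wedge^{j-u}\tau_H^+\otimes\wedge^u\tau_H^-$ is divisible by $\alpha_H^{um}$.
So it lies in every localization of the free module $\wedge^jD(m,\tau)$ at a prime of height one, hence in that module.
Thus $d_1+\cdots+d_j\le c_1+\cdots+c_j$, with equality for the full sums.
Summation by parts gives $\sum c_i(d_i-c_i)\ge0$. Since (1) also holds over $\Q$, we obtain
$$
0=\sum d_i^2-\sum c_i^2=\sum(d_i-c_i)^2+2\sum c_i(d_i-c_i).
$$
Hence $d_i=c_i$ for all $i$. \owari

\section{The primitive derivation modulo $p$}
In this section we treat the multiplicities which precede the first forbidden interval.
The ring $S^W$ is a polynomial ring, so we can choose basic invariants $P_1,\ldots,P_\ell$, with $\deg P_a=e_a+1$, which generate $S_R^W$ over $R$.
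Their Jacobian is $Q$ times a unit of $R$, because $S$ is generically separable over $S^W$.
Fix an invariant inner product which is unimodular over $R$. Let $\theta_E$ be the Euler derivation and put
$$
\E:=\{\theta\in S\otimes V\mid\theta(P_1)=0\}.
$$
This is the module of syzygies of the variables. It is reflexive of rank $\ell-1$ and degree one.

\begin{prop}
Let $r\ge0$ and $rh<p$.
\begin{itemize}
\item[(1)] There is an equivariant isomorphism $(S\otimes V)(-rh)\simeq D(2r)$, and $D(2r+1)$ is free with the classical exponents.
\item[(2)] If $p=rh+h-1$, then $D(2r+1)$ has a homogeneous invariant basis $\eta_1,\ldots,\eta_\ell$ with $\eta_1=\theta_E^{[p]}$.
Moreover there is an equivariant injection $\Theta':\E(-rh-h)\to D(2r+2)$ whose image lies in $\langle\eta_2,\ldots,\eta_\ell\rangle_S$.
\end{itemize}
\label{small}
\end{prop}

\noindent
\textbf{Proof}. We work over $\Q$ and control the denominators in Terao's basis \cite{T1}.
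Let $D=\partial/\partial P_\ell$ be the primitive derivation, and let $\nabla_D$ denote its action on the coefficients of a vector field.
By \cite{Sa}, \cite{T2} and \cite{Y1}, the maps
$$
\nabla_D:D(1)_\Q^W\to\Der(S_\Q^W),\qquad\nabla_D:D(2k+1)_\Q^W\to D(2k-1)_\Q^W\quad(k\ge1)
$$
are bijective. For $k\ge0$ let $\zeta^{(k)}$ be the row of the vector fields $\zeta_a^{(k)}:=\nabla_D^{-k}(\partial/\partial P_a)$.
Their degrees are $kh-e_a$.

\noindent
\textbf{Step 1}. A recursion. Put $G_{ab}:=(\grad P_b)(P_a)$ and $B_{ab}:=(\nabla_D\grad P_b)(P_a)$.
These lie in $S_R^W$, since $D$ has coefficients in $S_R[Q^{-1}]$.
Let $D[G]$ be the entrywise derivative and $B_k:=B+kD[G]$. The $(a,b)$-entry of $B_k$ has degree $e_a+e_b-h<h$, so it is killed by $D$.
We claim that
\begin{equation}
\zeta^{(k)}G=\zeta^{(k+1)}B_k\qquad(k\ge0).
\label{rec}
\end{equation}
Both sides have entries in $D(1)_\Q^W$, so we may compare them after applying $\nabla_D$.
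For $k=0$ we get the definition of $B$. For $k\ge1$, induction gives
$\nabla_D(\zeta^{(k)}G)=\zeta^{(k-1)}G+\zeta^{(k)}D[G]=\zeta^{(k)}B_k$, as required.

\noindent
\textbf{Step 2}. The determinant of $B_k$. The entries with $e_a+e_b<h$ vanish. Let $e_a+e_b=h$.
Write the invariant $1$-form $\mathrm{Hess}(P_b)(\,\cdot\,,\grad P_a)$ as $\sum_cf_c\,dP_c$ with $f_c\in S_\Q^W$ of degree less than $h$.
Its value on $D$ is $f_\ell=B_{ab}$, and its value on $\theta_E$ is $e_bG_{ab}=\sum_c(e_c+1)f_cP_c$.
Applying $D$ we get $e_bD[G_{ab}]=hB_{ab}$. Therefore
$$
\det B_k=\det D[G]\cdot\prod_{b=1}^\ell\frac{kh+e_b}{h}.
$$

Let us show that the constant $\det D[G]$ is a unit of $R$. Over the algebraic closure of $\K$, let $v$ be an eigenvector of a Coxeter
element whose eigenvalue has order $h$. The stabilizer $W_v$ is normalized by the Coxeter element, which has an eigenvalue of order $h$
on the fixed space of $W_v$. The same is then true over the complex numbers, where such eigenvectors are regular.
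Hence $W_v=1$ and $Q(v)\ne0$. Now $P_a(v)=0$ for $a<\ell$, so $G(v)=P_\ell(v)\,D[G](v)$.
As $\det G$ is $Q^2$ times a unit, $\det D[G]$ is non-zero modulo $p$.

\noindent
\textbf{Step 3}. Proof of (1). For $k<r$ the matrix $B_k$ is invertible over $S_R$.
By (\ref{rec}), $\zeta^{(r)}$ has coefficients in $S_R[Q^{-1}]$, and its determinant is $Q^{2r-1}$ times a unit.
The entries of $\zeta^{(r)}G$ lie in $D(2r+1)_\Q$ by (\ref{rec}), so they reduce to a basis for $D(2r+1)$ with the classical degrees.
Next define the equivariant map
$$
\Theta_k(\theta):=\sum_a\theta(P_a)\,\zeta_a^{(k)}\qquad(\theta\in S_\Q\otimes V_\Q).
$$
It preserves polynomial vector fields, and $\Theta_0$ is the identity. By (\ref{rec}) it maps the basis $\grad P_b$ of $D(1)_\Q$ into $D(2k+1)_\Q$.
Since $Q\theta\in D(1)_\Q$, the image of $\Theta_k$ lies in $D(2k)_\Q$. The determinant of $\Theta_r$ is $Q^{2r}$ times a unit, so its
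reduction is the desired isomorphism.

\noindent
\textbf{Step 4}. Proof of (2). Now $\det B_r$ is $p$ times a unit, and the only non-zero entry in the first row of $B_r$ is $(p/h)D[G_{1\ell}]$.
Hence $B_r=\diag(p,1,\ldots,1)B'$ with $B'$ invertible over $S_R$. So
$$
(p\zeta_1^{(r+1)},\zeta_2^{(r+1)},\ldots,\zeta_\ell^{(r+1)})=\zeta^{(r)}GB'^{-1}
$$
reduces to an invariant basis $\eta_1,\ldots,\eta_\ell$ for $D(2r+1)$.
Since $\theta_E^{[p]}\in D(p)\subset D(2r+1)$, we can write $\theta_E^{[p]}=\sum g_a\eta_a$ with invariants $g_a$ of degree $e_a-1<h$.
Applying $\nabla_D$ gives $0=\sum_{a\ge2}g_a\zeta_a^{(r)}$ modulo $p$. Thus $g_a=0$ for $a\ge2$, and after rescaling $\eta_1=\theta_E^{[p]}$.

Finally put $\Theta'(\theta):=\sum_{a\ge2}\theta(P_a)\eta_a$ for $\theta\in\E$. This map is injective because the Jacobian is non-zero.
The Koszul generators of $\E$ lift to vector fields over $R$ which kill $P_1$, and on them $\Theta'$ is the reduction of $\Theta_{r+1}$.
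So the image lies in $D(2r+2)$. \owari

\section{Freeness of Coxeter multiarrangements}
In this section we prove Theorem \ref{main}. We begin with two lemmas on admissible integers.
Note that $h\ge3$, that the endpoints of forbidden intervals are prime to $h$, and that the family of forbidden intervals
is stable under multiplication by $-1$ and by $p$.

\begin{lemma}
Assume that $2j$ is not admissible and that $jh+1$ lies in no forbidden interval. Then $p\equiv-1\pmod h$, and
$jh+1=-p(j'h+1)$ for an integer $j'$ such that $j'h+1$ lies in no forbidden interval.
\label{edge}
\end{lemma}

\noindent
\textbf{Proof}. Some $I_{p^e,a}$ contains $jh$, and its right endpoint must be $jh+1$. So $jh+1=pu$ with $u\equiv-p^{e-1}\pmod h$.
Since $pu$ lies in no interval $I_{p,a'}$, we have $u\equiv0$ or $\pm1$. As $pu\equiv1$, it follows that $u\equiv p\equiv\pm1$.
The sign $+$ would give $1\equiv-1$. Hence $p\equiv-1$ and $-u=j'h+1$.
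If $-u$ were in a forbidden interval, then so would be $pu$. \owari

\begin{lemma}
Let $m=2pj+\mu$ be admissible, where $0\le\mu\le p$, and put $r:=\lfloor\mu/2\rfloor$. Then $rh<p$, and one of the following holds:
\begin{itemize}
\item[(a)] $2j$ is admissible.
\item[(b)] $\mu=2r+1$, $p=rh+h-1$, and $jh+1$ is a multiple of $p$ which lies in no forbidden interval.
\end{itemize}
\label{digit}
\end{lemma}

\noindent
\textbf{Proof}. Put $\epsilon:=\mu-2r$. The least and greatest classical exponents of $m$ are
$d_-=pjh+rh+\epsilon$ and $d_+=pjh+rh+\epsilon(h-1)$.
Their mean does not exceed the midpoint of $I_{p,j}$. So admissibility forces $d_-\le p(jh+1)$, and therefore $rh<p$.

Assume that (a) fails. Let $I$ be any forbidden interval containing $jh$, with right endpoint $jh+t$.
The forbidden interval $pI$ contains $pjh\le d_-$, so $d_+\ge pjh+pt$. This gives $\epsilon=1$ and
\begin{equation}
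pt\le rh+h-1.
\label{pt}
\end{equation}
We claim that $t=1$. If $p>h$, then the right hand side of (\ref{pt}) is less than $2p$ and we are done.
If $p<h$, then $r=0$. As $j\ne0$, we can write $j=p^s(pa+b)$ with $1\le b\le p-1$. Then $jh\in I_{p^{s+1},a}$, and this
interval has $t\ge h-p$. So $p(h-p)\le h-1$, which means $p=h-1$. Again (\ref{pt}) gives $t=1$ for every $I$.

A forbidden interval containing $jh+1$ would also contain $jh$, so there is none.
Now Lemma \ref{edge} and $rh<p\le rh+h-1$ give (b). \owari
\medskip

For $b=2a+1$, the module $D(b)_\Q$ contains an invariant vector field of degree $ah+1$.
Let $\theta_b\in D(b)^W$ be a non-zero reduction of it. Then, for $q=p^e$,
\begin{equation}
\theta_b^{[q]}\in D(m)^W\ \mbox{ for all }m\le qb,\qquad\deg\theta_b^{[q]}=q(ah+1).
\label{frob}
\end{equation}

\noindent
\textbf{Proof of Theorem \ref{main} (1)}.
Assume that $I_{q,a}$ contains the classical exponents of $m$, and put $b=2a+1$.
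By duality we may replace $(m,b)$ with $(-m,-b)$, so let $m\le qb$.
Then (\ref{frob}) is a non-zero element whose degree is less than every classical exponent. This proves the necessity.

Conversely let $m$ be admissible. By duality we may assume that $m=2pj+\mu$ as in Lemma \ref{digit}.

\noindent
\textbf{Step 1}. Even $m$. We show by induction on $|m|$ that $D(m)\simeq(S\otimes V)(-mh/2)$ equivariantly.
For $j=0$ this is Proposition \ref{small}. Otherwise $|2j|<|m|$ and (a) holds. Then induction and Lemma \ref{transport} give an
equivariant isomorphism $D(m)\simeq D(\mu)(-pjh)$, and Proposition \ref{small} applies again.

\noindent
\textbf{Step 2}. We show that if $jh+1$ lies in no forbidden interval, then the following holds:
\begin{itemize}
\item[$(C_j)$] There are an equivariant map $\Theta:(S\otimes V)(-jh)\to D(2j)$ and a non-zero $\eta\in D(2j)^W$ of degree $jh+1$
such that $\Theta(\theta_E)\in\K\eta$, and $\eta$ together with the image of $\Theta$ spans a module of rank $\ell$.
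\end{itemize}
We use induction on $|jh+1|$. If $2j$ is admissible, take $\Theta$ from Step 1 and $\eta=\Theta(\theta_E)$.
Otherwise take $j'$ from Lemma \ref{edge}, and write $p=rh+h-1$. Then $-j=pj'+r+1$ and $2r+2\le p$.
Let $(\Theta,\eta)$ be given by $(C_{j'})$, and let $\Theta'$ be as in Proposition \ref{small}.
By Lemma \ref{basic} we have $\eta^{[p]}\in D(2pj'+p)\subset D(-2j)$, and its degree is $-jh-1$.
So Lemma \ref{transport} gives an equivariant map
$$
S(jh+1)\oplus\E(jh)\to D(-2j),\qquad(f,\theta)\mapsto f\eta^{[p]}+\Theta^{[p]}\Theta'(\theta).
$$
Over the field of fractions, $\Theta^{[p]}$ induces an isomorphism from the vector fields modulo $\theta_E^{[p]}$ to the vector fields
modulo $\eta^{[p]}$, and $\Theta'(\E)$ spans a complement of $\theta_E^{[p]}$. Hence our map is injective.
Both modules have degree $-\ell jh$, so it is bijective. Dualizing, we get
$$
D(2j)\simeq S(-jh-1)\oplus\E^*(-jh).
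$$
The restriction map $S\otimes V\simeq(S\otimes V)^*\to\E^*$ kills $\theta_E$ and has rank $\ell-1$.
Together with the generator of the first summand, it gives $(C_j)$.

\noindent
\textbf{Step 3}. Odd $m$. In case (a), Step 1 and Lemma \ref{transport} give $D(m)\simeq D(\mu)(-pjh)$, and Proposition \ref{small} applies.
In case (b), take $(\Theta,\eta)$ from $(C_j)$ and $\eta_a$ from Proposition \ref{small}. As in Step 2, the elements
$$
\eta^{[p]},\ \Theta^{[p]}(\eta_2),\ \ldots,\ \Theta^{[p]}(\eta_\ell)\in D(m)
$$
are independent. Their degrees are the classical exponents of $m$, so they form a basis. \owari
\medskip

\noindent
\textbf{Proof of Corollary \ref{shift}}.
Lemma \ref{digit}, applied repeatedly to $\pm2k$, shows that (1) implies (2).
Assume (2). If $p^e$ divides $k$, then $j=k/p^e$ also satisfies (2).
Induction on the number of digits, using Lemma \ref{transport}, Proposition \ref{small} and duality, gives an equivariant isomorphism
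$(S\otimes V)(-jh)\simeq D(2j)$. Lemma \ref{transport} with $q=p^e$ then gives (3).
By Theorem \ref{main} (1), the case $\mu=0$ of (3) implies (1). The last assertion follows from $D(\mu)^*\simeq D(-\mu)$. \owari
\medskip

The next proof is in the spirit of Monsky's use of Mason's theorem in \cite{M}.
\medskip

\noindent
\textbf{Proof of Theorem \ref{main} (2)}.
The module $D(m)$ is free, with exponents $(mh\pm\Delta)/2$ for some $\Delta\ge0$.
Applying (\ref{frob}) to $m$ or to $-m$, we get $\Delta\ge\Delta_h(m)$.
For the converse we may assume that $m>0$ and $\Delta>0$.
Then the element $\theta$ of least degree is unique up to a scalar, so it is semi-invariant under $W$.
Write $\theta=f\theta_0$, where $\theta_0$ has coprime coefficients. Then $\theta_0$ defines an equivariant self-map of the line $\mathbb{P}(V)$.
It is not constant, because $V$ is irreducible. So it is the composite of the $q$-th power Frobenius map, for some $q=p^e$,
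and a separable equivariant map $\psi$.

Regard $H\in\A$ as a point of $\mathbb{P}(V)$, and let $b_H$ be the ramification index of $\psi$ there.
It is odd, since $\psi$ commutes with the involution $s_H$, which fixes $H$.
The order of $\theta_0(\alpha_H)$ at $H$ is $qb_H$ or zero. Hence $\deg f\ge\sum_H\max(m-qb_H,0)$.
The Riemann--Hurwitz formula gives $2\deg\psi-2\ge\sum_H(b_H-1)$. As $|\A|=h$, we conclude that
$$
\Delta=mh-2\deg f-2q\deg\psi\le(h-2)q-\sum_H|m-qb_H|\le\Delta_h(m).
$$
\owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{main} (3)}.
By Lemma \ref{basic} (1), part (1) and duality, it suffices to show that $m$ is admissible when $m>0$, $p\nmid m$ and $D(m)$ is free.
If every $W_X$ has the classical exponents, then Lemma \ref{variance} (2) and part (1) show this.

Assume that some $W_X$ does not. It is irreducible, and it lies in an irreducible parabolic subgroup of rank three.
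Freeness is preserved by localization, so we may assume that $\A$ is of type $A_3$ or $B_3$.
Put $h':=3$ for $A_3$ and $h':=4$ for $B_3$, so that $h=2h'-2$.
The right hand side of (\ref{ineq}) increases with the Coxeter number, so $m$ is not admissible for $h'$. Hence
$$
\Delta:=\Delta_{h'}(m)=(h'-2)q-h'u>0,\qquad u:=|m-qb|,
$$
for some $q=p^e\ge p$ and some $b=2a+1$. Note that $u>0$, since $p\nmid m$.

Let $d_1\le d_2\le d_3$ be the exponents. The type $A_3$ has four flats of type $A_2$.
The type $B_3$ has four flats of type $A_2$ and three of type $B_2$. By definition $\Delta_3(m)\le\Delta_4(m)/2$.
So in both cases Lemma \ref{variance} (1) and part (2) give
\begin{equation}
\sum_i\Bigl(d_i-\frac{mh}2\Bigr)^2=\frac12\sum_X(d_{X,1}-d_{X,2})^2\le2\Delta^2,
\label{upper}
\end{equation}
where $d_{X,1},d_{X,2}$ are the exponents of the rank two multiarrangement $(\A_X,m)$.
This inequality is unchanged by duality. So from now on we allow $m<0$ and assume that $m=qb-u$.
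By (\ref{frob}),
$$
d_1\le q(ah+1)=\frac{mh}2-\Delta-u.
$$

Choose $H\in\A$ which contains exactly two flats $X$ with $|\A_X|=h'$, and whose other flats of codimension two have type $A_1\times A_1$.
Any hyperplane of $A_3$, or a coordinate hyperplane of $B_3$, will do. For $\theta\in D(m)$ put
$$
\rho(\theta):=\bigl(\theta(\alpha_H)/\alpha_H^m\bigr)|_H.
$$
This rational function on the plane $H$ is regular outside the two lines $X$.
Near a general point of such a line, $D(m)$ is generated by three vector fields: a constant field along $X$, the field $\theta_b^{[q]}$ of $W_X$,
and the second generator for $W_X$, which has degree $(mh'+\Delta)/2$.
The first two are killed by $\rho$, since $qb>m$. So the order of $\rho(\theta)$ along $X$ is at least $(mh'+\Delta)/2-m$.
Some element of a homogeneous basis has $\rho\ne0$. Therefore
$$
d_3\ge m+2\Bigl(\frac{mh'+\Delta}2-m\Bigr)=\frac{mh}2+\Delta.
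$$
The bounds on $d_1$ and $d_3$ contradict (\ref{upper}). \owari

\begin{example}
Let $\A$ be of type $A_3$ and $p=7$. The forbidden intervals which matter for $0\le m\le50$ are $(7,21)$, $(35,49)$ and $(49,147)$.
In this range $D(m)$ is free exactly for
$$
m=0,1,2,3,\ 7,\ 11,12,\ldots,17,\ 21,\ 25,\ 49.
$$
The exponents are classical except for $m=7,21,49$. The isolated value $m=25$, with exponents $(49,50,51)$, comes from case (b) of Lemma \ref{digit}.
\end{example}

\section{Application to quasi-invariants}
In this section $W=\mathfrak{S}_n$, so $h=n<p$. We adjoin one invariant variable and work with $S=\K[x_1,\ldots,x_n]$.
This changes neither the freeness nor the exponents of $D(m,\tau)$.
The map $f\mapsto\sum_ww(f)\otimes w$ gives an isomorphism of $S^W$-modules
\begin{equation}
\QI_k\simeq D(2k+1,\K W)^W=\bigoplus_{\tau\ \mathrm{irreducible}}\bigl(D(2k+1,\tau)^W\bigr)^{\oplus\dim\tau}.
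\label{regular}
\end{equation}

For $c\in\K$, a \textit{Cherednik module of parameter $c$} will mean a $W$-equivariant $S$-module with linear operators $y_1,\ldots,y_n$ such that
$$
wy_iw^{-1}=y_{w(i)},\qquad[y_i,x_j]=c\,s_{ij}\ \ (i\ne j),\qquad[y_i,x_i]=1-c\sum_{j\ne i}s_{ij}.
$$
Here $s_{ij}$ is the transposition. For modules over the rational Cherednik algebra, the first assertion of the next lemma
is known in characteristic zero \cite{GS}, \cite{BE}; see \cite{BFG} for positive characteristic.
We give a direct proof which works for every $p>n$.

\begin{lemma}
Let $L\ne0$ be a Cherednik module of parameter $c\ne0$ with $L^W=0$. Then $dc+\kappa=0$ in $\K$ for some integers $0<\kappa<d\le n$.
If $(d,\kappa)=(n,1)$ is the only such pair, then $W$ acts on $L$ by the sign character.
\label{spherical}
\end{lemma}

\noindent
\textbf{Proof}. Choose a partition $\lambda=(\lambda_1\ge\cdots\ge\lambda_s)$ of $n$, maximal in the dominance order, such that the space $U$ of
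vectors of $L$ fixed by the Young subgroup $\mathfrak{S}_\lambda$ is non-zero. Then $s\ge2$. Let $J_1,\ldots,J_s$ be the blocks.
The operators $Y:=\sum_{j\in J_s}y_j$ and $\pi_r(J_a):=\sum_{i\in J_a}x_i^r$ preserve $U$.

Let $u\in U$, $j\in J_s$, $a<s$ and $r\ge0$. The vector $(1+\sum_{i\in J_a}s_{ij})x_j^ru$ is fixed by the Young subgroup obtained by moving $j$ into $J_a$.
It vanishes by the maximality of $\lambda$. Thus $\sum_{i\in J_a}x_i^rs_{ij}u=-x_j^ru$.
The defining relations give
$$
[y_j,x_i^r]=c\sum_{b=0}^{r-1}x_j^bx_i^{r-1-b}s_{ij}\ \ (i\ne j),\qquad\Bigl[y_j,\sum_{i=1}^nx_i^r\Bigr]=rx_j^{r-1}.
$$
Put $v:=1+(s-1)c$. It follows that on $U$ we have
\begin{equation}
[Y,\pi_r(J_a)]=-cr\,\pi_{r-1}(J_s)\ \ (a<s),\qquad[Y,\pi_r(J_s)]=vr\,\pi_{r-1}(J_s).
\label{power}
\end{equation}
So $\delta:=[Y,\,\cdot\,]$ is a derivation of the non-zero commutative algebra $A\subset\mathrm{End}(U)$ generated by all $\pi_r(J_a)$.

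Since $p>n$, the polynomials $f:=\prod_{i\in J_{s-1}}(t-x_i)$ and $g:=\prod_{j\in J_s}(t-x_j)$ have coefficients in $A$.
Let a prime denote $d/dt$. We have $f'/f=\sum_{r\ge0}\pi_r(J_{s-1})t^{-r-1}$, and similarly for $g$.
Hence (\ref{power}) says that the series
$$
\frac{\delta f}f-c\,\frac{g'}g\qquad\mbox{and}\qquad\frac{\delta g}g+v\,\frac{g'}g
$$
in $t^{-1}A[[t^{-1}]]$ have derivative zero. So they are divisible by $t^{-p}$.
They become polynomials after multiplication by $fg$, which has degree at most $n<p$. Therefore both series vanish.
In particular $\delta$ acts as $-v\,d/dt$ on $g'/g$ and its derivatives. By induction,
$$
\delta^rf=fF_r,\qquad\mbox{where }F_0=1\ \mbox{ and }\ F_{r+1}=c\,\frac{g'}gF_r-vF_r'.
$$

Apply a ring homomorphism from $A$ to an algebraically closed field. Let $z$ be a root of $g$, of multiplicity $e$, so that $1\le e\le\lambda_s$.
By the recursion, $F_r$ has a pole of order at most $r$ at $z$, and the coefficient of $(t-z)^{-r}$ is $\prod_{\kappa=0}^{r-1}(ce+\kappa v)$.
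For $r=\lambda_{s-1}+1$ this coefficient vanishes, because $fF_r$ is a polynomial and $\deg f=\lambda_{s-1}$.
Hence, for some $0\le\kappa\le\lambda_{s-1}$,
$$
0=ce+\kappa v=dc+\kappa,\qquad d:=e+(s-1)\kappa.
$$
Clearly $\kappa<d\le n$, and $\kappa\ne0$ because $c\ne0$.
If $(d,\kappa)=(n,1)$, then $n\le\lambda_s+s-1$, so $\lambda=(1,\ldots,1)$. By maximality no transposition fixes a non-zero vector.
Thus every transposition acts as $-1$. \owari
\medskip

Let $\mathfrak{m}$ be the graded maximal ideal of $S$. The action of Dunkl operators used below is that of \cite{BC}.

\begin{lemma}
Let $j\in\Z$ and assume that $D(2j+1,\tau)$ is free. Then for $i<n$ the local cohomology $H^i_{\mathfrak{m}}(D(2j,\tau))$ is a Cherednik module of parameter $j$
without non-zero invariants.
\label{local}
\end{lemma}

\noindent
\textbf{Proof}. Put $M:=D(2j,\tau)$. With the diagonal action of $W$, the Dunkl operators
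$$
y_a:=\partial_{x_a}-j\sum_{H\in\A}\frac{\partial_{x_a}(\alpha_H)}{\alpha_H}(1-s_H)
$$
make $S[Q^{-1}]\otimes\tau$ a Cherednik module of parameter $j$. Let us check that they preserve $M$.
Fix $H$ and put $\alpha=\alpha_H$. The terms of the other hyperplanes map $M$ into $M\otimes_SS_H$.
Write $f\in M$ as $f_++\alpha^{2j}f_-$ with $f_\pm\in S_H\otimes\tau_H^\pm$. Up to elements of $M\otimes_SS_H$, the remaining terms send $f$ to
$$
j\,\partial_{x_a}(\alpha)\Bigl(-\frac{f_+-f_+\circ s_H}\alpha+\alpha^{2j}\,\frac{f_--f_-\circ s_H}\alpha\Bigr),
$$
which lies in $M\otimes_SS_H$ as well.

All the operators $x_a$, $y_a$ and $w$ are linear over $(S^W)^p$, and $S$ is finite over this ring.
Hence they act on $H^i_{\mathfrak{m}}(M)$ with the same relations. The invariants of $H^i_{\mathfrak{m}}(M)$ form the $i$-th local cohomology of $M^W$.
By Lemma \ref{basic}, $M^W=D(2j+1,\tau)^W$ is free over $S^W$, so this vanishes for $i<n$. \owari

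\begin{prop}
If $m$ is admissible, then $D(m,\tau)$ is free for every $\tau$.
\label{alltau}
\end{prop}

\noindent
\textbf{Proof}. Let us call $m$ \textit{good} if $D(m,\tau)$ is free for every $\tau$. By duality, $m$ is good if and only if $-m$ is.
Clearly $0$ is good. So is $1$, by Lemma \ref{basic}, because $(S\otimes\tau)^W$ is free over $S^W$.
An equivariant graded free module has the form $S\otimes\sigma$. Hence Lemma \ref{transport} shows:
\begin{equation}
\mbox{if }2j\mbox{ and }\mu\mbox{ are good and }|\mu|\le q=p^e,\mbox{ then }2qj+\mu\mbox{ is good.}
\label{good}
\end{equation}

\noindent
\textbf{Step 1}. We show by induction that $2r$ and $2r+1$ are good when $0\le rn<p$.
Let $r\ge1$. Then $1-2r$ is good, so Lemma \ref{local} applies with $j=-r$.
For $0<\kappa<d\le n$ we have $0<dr-\kappa<p$. So Lemma \ref{spherical} gives $H^i_{\mathfrak{m}}(D(-2r,\tau))=0$ for $i<n$.
Thus $D(-2r,\tau)$ has depth $n$, and it is free. Hence $2r$ is good, and so is $2r+1$ by (\ref{good}) with $q=1$.

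\noindent
\textbf{Step 2}. For general $m$ we use induction on $|m|$. We may assume that $m=2pj+\mu$ as in Lemma \ref{digit}.
By Step 1, $\mu$ is good, so let $j\ne0$. Then $|2j|$ and $|2j+1|$ are less than $|m|$. In case (a) we are done by (\ref{good}).

Assume (b), and put $M:=D(2j,\tau)$. The integer $2j+1$ is admissible, since its least classical exponent $jn+1$ lies in no forbidden interval.
So it is good. Since $p$ divides $jn+1$ and $p=(r+1)n-1$, we have $j=-(r+1)\ne0$ in $\K$.
For $0<\kappa<d\le n$ we have $0<d(r+1)-\kappa\le p$, with equality only for $(d,\kappa)=(n,1)$.
By Lemmas \ref{spherical} and \ref{local},
\begin{equation}
W\mbox{ acts on }H^i_{\mathfrak{m}}(M)\mbox{ by the sign character for }i<n.
\label{sign}
\end{equation}

\noindent
\textbf{Step 3}. The ring $\QI_r$ contains $S^p$, because $\mu\le p$. It is Cohen--Macaulay by Step 1 and (\ref{regular}).
So $\QI_r\simeq U\otimes S^p$ as an equivariant $S^p$-module, where $U:=\QI_r/(x_1^p,\ldots,x_n^p)$.

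We claim that $U$ does not contain the sign character. The anti-invariant part of $\QI_r$ is $Q^\mu S^W$.
Up to a non-zero constant, $Q^\mu$ is the determinant of the matrix $\bigl(\eta_a(x_b-x_n)\bigr)_{1\le a,b<n}$, with $\eta_a$ as in Proposition \ref{small} (2).
Its entries lie in $\QI_r$, since $\eta_a(\beta)-s_H(\eta_a(\beta))=\eta_a(\beta-s_H\beta)\in\alpha_H^\mu S$ for a linear form $\beta$.
Its first row consists of the elements $x_b^p-x_n^p$. So $Q^\mu$ vanishes in $U$, which proves the claim.

Now put $N:=\QI_r\otimes_{S^p}M^{[p]}\simeq U\otimes M^{[p]}$. By the claim and (\ref{sign}), the local cohomology of $N^W$ over $(S^W)^p$ vanishes in all degrees $i<n$.
The $S^p$-module $N$ is reflexive, and $N[Q^{-p}]=S[Q^{-1}]\otimes\tau$. Hence $N$ consists of those $f\in S[Q^{-1}]\otimes\tau$ which lie, for every $H$, in
$$
(T_H\otimes\tau_H^+)\oplus(\alpha_H^{2pj}T_H\otimes\tau_H^-),\qquad T_H:=\{g\in S_H\mid g-s_Hg\in\alpha_H^\mu S_H\}.
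$$
If $f$ is invariant, then its first component is even and its second is odd under $s_H$. So $N^W=D(2pj+\mu,\tau)^W$.
This module is therefore free over $S^W$, and Lemma \ref{basic} (3) completes the proof. \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{quasi}}. Put $m=2k+1$.

(1) The displayed inequalities say that $I_{p^e,a}$ contains $kn+1$ and $kn+n-1$.
Assume that $m$ is admissible. Then $D(m,\K W)$ is free by Proposition \ref{alltau}, and its counterpart over $\Q$ is free by \cite{EG}.
Each $W_X$ has type $A_1\times A_1$ or $A_2$. The exponents of a one-dimensional representation of $W_X$ do not depend on the field.
The only other irreducible representation is the reflection representation of $A_2$. Its exponents are classical, because $m$ is also admissible for the
Coxeter number three by (\ref{ineq}). So Lemma \ref{variance} (2), Lemma \ref{basic} (3) and (\ref{regular}) show that $\QI_k$ has the same Hilbert series as over $\Q$.

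Conversely, let $I_{q,a}$ contain the classical exponents of $m$, and put $b=2a+1$.
If $m\le qb$, then by (\ref{frob}) the module $D(m,V)^W$ is non-zero in a degree where it vanishes over $\Q$.
If $m\ge qb$, then the same is true of $D(-m,V)^W$, hence of $D(m,V\otimes\sgn)^W=Q^mD(-m,V)^W$.
By (\ref{semi}) and (\ref{regular}) the Hilbert series changes.

(2) If $\QI_k$ is Cohen--Macaulay, then its summand $D(m)^W$ is free over $S^W$. So $D(m)$ is free, and Theorem \ref{main} (3) gives $m=p^em'$ with $m'$ admissible.
Conversely let $m=p^em'$ with $m'=2k'+1$ admissible. By Lemma \ref{basic} and the proof of (1), $\QI_k$ is free over $S^W$, and
the degrees of a basis are $p^e$ times those for $(\QI_{k'})_\Q$. The latter degrees are symmetric about their mean, since $(\QI_{k'})_\Q$ is Gorenstein \cite{EG}.
A graded Cohen--Macaulay domain with such a symmetric Hilbert series is Gorenstein \cite[Theorem 4.4]{St}.
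Finally, a Gorenstein ring is Cohen--Macaulay. \owari

\begin{example}
Let $n=4$ and $p=7$. For $k\le24$ the ring $\QI_k$ is Gorenstein when $k=0,1,3,5,6,7,8,10,12,24$. For the other values it is not even Cohen--Macaulay.
\end{example}

\begin{rem}
The proof that admissibility is necessary in Theorem \ref{quasi} (1) works for every Weyl group, and so does the corresponding half of (2) when $\ell\ge3$.
We have not proved the converses outside type $A$, where we lack an analogue of Lemma \ref{spherical}.
Primes dividing $|W|$ and non-crystallographic groups are not treated here either.
\end{rem}

\begin{thebibliography}{AEFY}

\bibitem[A]{A} T. Abe, A generalized logarithmic module and duality of Coxeter multiarrangements. arXiv preprint, 2008.

\bibitem[AEFY]{AEFY} T. Abe, N. Enomoto, M. Feigin and M. Yoshinaga, Free reflection multiarrangements and quasi-invariants. arXiv:2112.06738.

\bibitem[ATW]{ATW} T. Abe, H. Terao and M. Wakefield, The characteristic polynomial of a multiarrangement. \textit{Adv. Math.} \textbf{215} (2007).

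\bibitem[AY]{AY} T. Abe and M. Yoshinaga, Coxeter multiarrangements with quasi-constant multiplicities. \textit{J. Algebra} \textbf{322} (2009).

\bibitem[BC]{BC} Yu. Berest and O. Chalykh, Quasi-invariants of complex reflection groups. \textit{Compos. Math.} \textbf{147} (2011).

\bibitem[BE]{BE} R. Bezrukavnikov and P. Etingof, Parabolic induction and restriction functors for rational Cherednik algebras. \textit{Selecta Math.} \textbf{14} (2009).

\bibitem[BFG]{BFG} R. Bezrukavnikov, M. Finkelberg and V. Ginzburg, Cherednik algebras and Hilbert schemes in characteristic $p$. \textit{Represent. Theory} \textbf{10} (2006).

\bibitem[CV]{CV} O. Chalykh and A. Veselov, Commutative rings of partial differential operators and Lie algebras. \textit{Comm. Math. Phys.} \textbf{126} (1990).

\bibitem[EG]{EG} P. Etingof and V. Ginzburg, On $m$-quasi-invariants of a Coxeter group. \textit{Mosc. Math. J.} \textbf{2} (2002).

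\bibitem[FV]{FV} M. Feigin and A. Veselov, Quasi-invariants of Coxeter groups and $m$-harmonic polynomials. \textit{Int. Math. Res. Not.} (2002).

\bibitem[GS]{GS} I. Gordon and J. T. Stafford, Rational Cherednik algebras and Hilbert schemes. \textit{Adv. Math.} \textbf{198} (2005).

\bibitem[H]{H} C. Han, The Hilbert--Kunz function of a diagonal hypersurface. Ph.D. thesis, Brandeis University, 1991.

\bibitem[M]{M} P. Monsky, Mason's theorem and syzygy gaps. \textit{J. Algebra} \textbf{303} (2006).

\bibitem[RX]{RX} M. Ren and X. Xu, Quasi-invariants in characteristic $p$ and twisted quasi-invariants. \textit{SIGMA} \textbf{16} (2020).

\bibitem[Sa]{Sa} K. Saito, On a linear structure of the quotient variety by a finite reflexion group. \textit{Publ. RIMS} \textbf{29} (1993).

\bibitem[St]{St} R. P. Stanley, Hilbert functions of graded algebras. \textit{Adv. Math.} \textbf{28} (1978).

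\bibitem[T1]{T1} H. Terao, Multiderivations of Coxeter arrangements. \textit{Invent. Math.} \textbf{148} (2002).

\bibitem[T2]{T2} H. Terao, The Hodge filtration and the contact-order filtration of derivations of Coxeter arrangements. \textit{Manuscripta Math.} \textbf{118} (2005).

\bibitem[W]{W} F. Wang, Toward explicit Hilbert series of quasi-invariant polynomials in characteristic $p$ and $q$-deformations. \textit{New York J. Math.} \textbf{29} (2023).

\bibitem[Y1]{Y1} M. Yoshinaga, The primitive derivation and freeness of multi-Coxeter arrangements. \textit{Proc. Japan Acad. Ser. A} \textbf{78} (2002).

\bibitem[Y2]{Y2} M. Yoshinaga, Characterization of a free arrangement and conjecture of Edelman and Reiner. \textit{Invent. Math.} \textbf{157} (2004).

\bibitem[Z]{Z} G. M. Ziegler, Multiarrangements of hyperplanes and their freeness. In: \textit{Singularities (Iowa City, IA, 1986)}, Contemp. Math. \textbf{90} (1989).

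\end{thebibliography}

\end{document}
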